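\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MISR}{\textsc{misr}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof of the Parameterized Approximation Scheme\\ for Independent Set of Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grandoni, Kratsch, and Wiese [ESA'19] showed that, given $n$ axis-parallel rectangles, one can in time $k^{O(k/\eps^8)}n^{O(1/\eps^8)}$ either select at least $k/(1+\eps)$ pairwise disjoint ones or determine that no $k$ of them are pairwise disjoint. Their proof applies Frederickson's decomposition to two successive planar graphs. A later proof by Cslovjecsek, Pilipczuk, and W\k{e}grzycki [ESA'24] goes through valued constraint satisfaction on graphs of bounded treewidth.

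We give a proof of about two pages that uses neither black box. It rounds the coordinates by two monotone functions, splits one plane graph once, and finishes by exhaustive search. The running time is $k^{4k}n^{O(1/\eps^2)}$. A few more lines lower it to $k^{4k}n^{O(1/\eps)}$ and reduce the size of the known approximate kernel from $k^{O(1/\eps^8)}$ to $k^{O(1/\eps^2)}$.
\end{abstract}

\section{Introduction}

When deciding whether a maximization problem has a solution of size $k$ is $\mathsf{W[1]}$-hard, one may still hope to get arbitrarily close to $k$ in fixed-parameter time. A \emph{parameterized approximation scheme} (PAS) does this. On input $k$ and $\eps$ it runs in time $f(k,\eps)n^{g(\eps)}$, and it either finds a solution of size at least $k/(1+\eps)$ or correctly reports that the optimum $\OPT$ is below $k$. The main result of Grandoni, Kratsch, and Wiese~\cite{GKW} is such a scheme for selecting disjoint rectangles. The purpose of this paper is to give a simpler proof of it.

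\subsection{Our results and techniques}

An instance of \emph{maximum independent set of rectangles} (\MISR) consists of $n$ nonempty open axis-parallel rectangles. A \emph{solution} is a set of pairwise disjoint input rectangles, and we want a largest one. Throughout, $0<\eps\le1$.

\begin{theorem}\label{thm:pas}
\MISR{} admits a PAS that runs in time $k^{4k}n^{O(1/\eps^2)}$.
\end{theorem}

This implies Theorem~1 of~\cite{GKW}, where the bound is $k^{O(k/\eps^8)}n^{O(1/\eps^8)}$.

We replace each coordinate by the optimum of the one-dimensional problem up to that coordinate. This turns every rectangle into one of fewer than $k^4$ closed \emph{boxes}. By monotonicity alone, disjoint rectangles have boxes that at most touch, and disjoint boxes come from disjoint rectangles. So only touching boxes need attention. If we join the centre of each box to the corner points on its boundary, we obtain a graph that records every touching pair and is already drawn without crossings. Deleting a small fraction of its vertices leaves groups of $O(1/\eps^2)$ boxes, and each group can be handled separately by brute force.

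The same lemmas give an approximate kernel and a faster algorithm. The kernel of~\cite[Theorem~2]{GKW} has $1/\eps^8$ in both exponents.

\begin{theorem}\label{thm:kernel}
In time $n^{O(1/\eps^2)}$ one can select $k^{O(1/\eps^2)}$ input rectangles that include a solution of size at least $k/(1+\eps)$ whenever $\OPT\ge k$.
\end{theorem}

\begin{theorem}\label{thm:fast}
The running time in Theorem~\ref{thm:pas} can be reduced to $k^{4k}n^{O(1/\eps)}$.
\end{theorem}

\subsection{Related work}

We know of two earlier proofs of the PAS. Both construct a grid that has a point in every input rectangle, and both study which rectangles of a solution meet a common cell. This relation is not planar, since the two diagonals of a cell cross.

Grandoni et al.~\cite{GKW} omit one diagonal, prove that the resulting graph is planar, and decompose it by a theorem of Frederickson~\cite{Fre}. To restore the omitted diagonals they define a second graph on the components, prove that it is planar too, and decompose again with a smaller error parameter. This second round raises the exponent from $1/\eps^2$ to $1/\eps^8$.

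Cslovjecsek, Pilipczuk, and W\k{e}grzycki~\cite{CPW} guess the grid points of each solution rectangle and set up a valued constraint satisfaction problem. They planarize its constraint graph, compare distances in the two graphs, obtain pieces of bounded treewidth by Baker's technique~\cite{Bak}, and run a dynamic program over tree decompositions. Their running time is $2^{O(k\log(k/\eps))}n^{O(1/\eps)}$. Their result also covers weights, which we do not treat.

Our proof needs no analysis of grid cells, no second graph, and no treewidth or dynamic programming. It does owe several ideas to earlier work. The plan of discretizing, forming small independent groups, and enumerating is from~\cite{GKW}, as is the derivation of a kernel from it. Our boxes are another description of the grid of~\cite{GKW}: they carry the same information as the combinatorial types of~\cite{CPW}, and we guess them as is done there. Recording contacts between regions in a planar graph of regions and points is standard for map graphs~\cite{CGP}, and the crossing vertices of~\cite{CPW} play a similar role. Lemma~\ref{lem:planar} is classical, and we include a direct proof of it. Our contribution is the short route through Lemmas~\ref{lem:boxes} and~\ref{lem:groups}.

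As for \MISR{} in general, it is $\mathsf{W[1]}$-hard~\cite{Marx} and has quasi-polynomial-time approximation schemes~\cite{AW,CE}. Chuzhoy and Ene~\cite{CE} also reduce any instance to $O(\OPT^4)$ rectangles at the loss of a constant factor. In polynomial time, Mitchell~\cite{Mit} obtained a constant ratio and G\'alvez et al.~\cite{Gal} obtained $2+\eps$. Gajjala, Raman, and Ray~\cite{GRR} recently gave another $(2+\eps)$-approximation, which uses the grouping result of~\cite{GKW}.

\section{A Parameterized Approximation Scheme for MISR}\label{sec:pas}

We round the rectangles to boxes in Section~\ref{sec:boxes}, split the boxes of a solution into small groups in Section~\ref{sec:groups}, and prove Theorem~\ref{thm:pas} in Section~\ref{sec:alg}. We assume $1\le k\le n$, since for $k>n$ we can report $\OPT<k$.

\subsection{Definition of the boxes}\label{sec:boxes}

For a real number $x$, let $X(x)$ be the largest number of input rectangles whose projections to the horizontal axis are pairwise disjoint and contained in $(-\infty,x)$. Define $Y(y)$ in the same way for the vertical axis. Both functions are nondecreasing. We evaluate them at all input coordinates by the greedy algorithm for disjoint intervals, which always takes the available interval that ends first.

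If some value is at least $k$, we have found $k$ disjoint rectangles, and we output them. So assume that all values lie in $\{0,\dots,k-1\}$. The \emph{box} of an input rectangle $R=(x_1,x_2)\times(y_1,y_2)$ is the closed set
\[
  B(R)=[X(x_1),X(x_2)]\times[Y(y_1),Y(y_2)].
\]
There are fewer than $k^4$ distinct boxes.

\begin{lemma}\label{lem:boxes}
Let $R$ and $R'$ be input rectangles.
\begin{enumerate}\itemsep0pt
\item[(a)] $B(R)$ has positive width and height.
\item[(b)] If $R$ and $R'$ are disjoint, then $B(R)$ and $B(R')$ have disjoint interiors.
\item[(c)] If $B(R)$ and $B(R')$ are disjoint, then so are $R$ and $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $R$ to a family that attains $X(x_1)$ shows $X(x_2)\ge X(x_1)+1$. The same holds for $Y$, which gives (a).

Two axis-parallel rectangles are disjoint exactly when their projections to one of the axes are disjoint. Write $R'=(x_1',x_2')\times(y_1',y_2')$. Up to symmetry, (b) and (c) are then the implications
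\[
 x_2\le x_1'\ \Longrightarrow\ X(x_2)\le X(x_1')
 \qquad\text{and}\qquad
 X(x_2)<X(x_1')\ \Longrightarrow\ x_2\le x_1'.
\]
Both hold because $X$ is nondecreasing.
\end{proof}

A \emph{packing} is a set of boxes with pairwise disjoint interiors. A solution \emph{realizes} a packing $\cP$ if $R\mapsto B(R)$ maps it bijectively onto $\cP$. By (a) and (b), every solution realizes a packing.

\subsection{Groups of boxes}\label{sec:groups}

The only structural fact that the algorithm needs is the following.

\begin{lemma}\label{lem:groups}
Given a packing of $m$ boxes and an integer $t\ge1$, one can in polynomial time discard at most $60m/t$ boxes and partition the others into groups of at most $3t^2$ boxes, so that boxes in different groups are disjoint.
\end{lemma}

We derive it from the corresponding statement for planar graphs, which is proved at the end of this subsection.

\begin{lemma}\label{lem:planar}
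Given a planar graph $G$ with $N$ vertices and an integer $t\ge1$, one can in polynomial time find a set $Z$ of at most $3N/t$ vertices such that every component of $G-Z$ has at most $3t^2$ vertices.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[gray,fill=black!8] (0,0) rectangle (2,1);
\draw[gray,fill=black!8] (2,0) rectangle (3,1);
\draw[gray,fill=black!8] (1,1) rectangle (2,3);
\draw[gray,fill=black!8] (2,1) rectangle (4,2);
\foreach \x/\y in {0/0,2/0,0/1,2/1,1/1}
  {\draw[thick] (1,0.5)--(\x,\y); \fill (\x,\y) circle (2pt);}
\foreach \x/\y in {2/0,3/0,2/1,3/1}
  {\draw[thick] (2.5,0.5)--(\x,\y); \fill (\x,\y) circle (2pt);}
\foreach \x/\y in {1/1,2/1,1/3,2/3,2/2}
  {\draw[thick] (1.5,2)--(\x,\y); \fill (\x,\y) circle (2pt);}
\foreach \x/\y in {2/1,4/1,2/2,4/2,3/1}
  {\draw[thick] (3,1.5)--(\x,\y); \fill (\x,\y) circle (2pt);}
\foreach \x/\y in {1/0.5,2.5/0.5,1.5/2,3/1.5}
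  {\draw[thick,fill=white] (\x,\y) circle (2.5pt);}
\end{tikzpicture}
\caption{A packing and its graph $G$, with centres in white and corner points in black.}
\label{fig:graph}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
A \emph{corner point} is a corner of any box of the packing. Join the centre of each box by a straight segment to every corner point on its boundary (Figure~\ref{fig:graph}). Segments of the same box meet only at its centre, and each of them runs in the interior of that box until it ends. So we have drawn a plane graph $G$ with at most $5m$ vertices. We note two facts.
\begin{itemize}\itemsep0pt
\item \emph{Every point lies in at most four boxes.} Near the point, each such box covers one of the four quadrants, and no two boxes cover the same one.
\item \emph{Two boxes that meet share a corner point.} As their interiors are disjoint, a side of one meets a collinear side of the other. One of these two sides contains an endpoint of the other.
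\end{itemize}
Take $Z$ from Lemma~\ref{lem:planar} and discard every box that contains a point of $Z$. By the first fact, these are at most $4|Z|\le60m/t$ boxes. Group the other boxes by the component of $G-Z$ that contains their centre. Each group has at most $3t^2$ boxes. If two remaining boxes meet, then by the second fact their centres have a common neighbour. This neighbour lies in both boxes and hence not in $Z$, so the boxes are in the same group.
\end{proof}

Up to the constants, Lemma~\ref{lem:planar} is due to Lipton and Tarjan~\cite{LT80}. The proof below is a standard use of breadth-first levels and fundamental cycles~\cite{LT79,Bak,AD}.

\begin{proof}[Proof of Lemma~\ref{lem:planar}]
If $N\le3$, take $Z=\emptyset$. Otherwise add edges until $G$ is a plane triangulation, and let $T$ be a breadth-first search tree. Some residue class modulo $t$ contains the depths of at most $N/t$ vertices. Put these vertices into $Z$. The other vertices form \emph{bands} of fewer than $t$ consecutive levels, and no edge joins two different bands. It suffices to split each band $W$ into small components by deleting at most $2|W|/t$ of its vertices.

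Each edge $e\notin T$ closes a cycle $C_e$ with $T$. This cycle has at most two vertices per level, and so at most $2t$ vertices in $W$. Let $T^*$ be the graph on the faces of $G$ that has, for each $e\notin T$, an edge $e^*$ between the two faces at $e$. Then $e^*$ is the only edge of $T^*$ between the inside and the outside of $C_e$, so $T^*$ has no cycle. By Euler's formula it has one edge fewer than it has nodes. Thus $T^*$ is a tree of maximum degree at most $3$, and the two components of $T^*-e^*$ consist of the faces inside and outside $C_e$.

Assign each vertex of $W$ to an incident face, and let the weight of a face be the number of vertices assigned to it, which is at most $3$. Root $T^*$ and process it bottom-up. Whenever the subtree still attached at a non-root node has weight at least $t^2$, cut the edge from that node to its parent. This cuts at most $|W|/t^2$ edges, and every resulting piece has weight at most $3+3(t^2-1)=3t^2$. For each cut edge $e^*$, add to $Z$ the vertices of $C_e$ that lie in $W$. These are at most $2t\cdot|W|/t^2=2|W|/t$ vertices in total.

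A component of $G[W\setminus Z]$ avoids each of these cycles. It therefore lies on one side of each, together with all its incident faces. Hence all its vertices are assigned to the same piece of $T^*$, and there are at most $3t^2$ of them.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

Set $t=\lceil120/\eps\rceil$ and $c=3t^2=O(1/\eps^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:pas}]
We try all packings of $k$ boxes, of which there are at most $k^{4k}$. For each one we compute the groups of Lemma~\ref{lem:groups}. For each group we search for a solution that realizes it, by testing the at most $n^c$ sets of input rectangles of the right size. If all groups of some packing are realized, we output the union of the solutions found for them. If this never happens, we report $\OPT<k$. The running time is $k^{4k}n^{O(1/\eps^2)}$.

Boxes in different groups are disjoint, so by Lemma~\ref{lem:boxes}(c) any union that we output is a solution. Its size is at least
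\[
  k-60k/t\ \ge\ (1-\eps/2)k\ \ge\ k/(1+\eps).
\]
If $\OPT\ge k$, then a solution of size $k$ realizes one of the packings that we try. Every group of this packing is realized by a subset of that solution, so we do output a solution.
\end{proof}

Theorems~\ref{thm:kernel} and~\ref{thm:fast} are proved in Appendix~\ref{app}.

\section{Open Problems}

The exponent in Theorem~\ref{thm:kernel} arises because we store a solution for every realizable packing of at most $c$ boxes. We do not know whether $f(\eps)k^{O(1)}$ rectangles, computed in time $n^{g(\eps)}$, would suffice. To our knowledge, it also remains open whether \MISR{} has a polynomial-time approximation scheme.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AW} A.~Adamaszek and A.~Wiese. Approximation schemes for maximum weight independent set of rectangles. In \emph{FOCS}, pages 400--409, 2013.

\bibitem{AD} L.~Aleksandrov and H.~Djidjev. Linear algorithms for partitioning embedded graphs of bounded genus. \emph{SIAM J. Discrete Math.}, 9(1):129--150, 1996.

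\bibitem{Bak} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{CGP} Z.-Z. Chen, M.~Grigni, and C.~H. Papadimitriou. Map graphs. \emph{J. ACM}, 49(2):127--138, 2002.

\bibitem{CE} J.~Chuzhoy and A.~Ene. On approximating maximum independent set of rectangles. In \emph{FOCS}, 2016. arXiv:1608.00271.

\bibitem{CPW} J.~Cslovjecsek, M.~Pilipczuk, and K.~W\k{e}grzycki. Parameterized approximation for maximum weight independent set of rectangles and segments. In \emph{ESA}, LIPIcs 308, article 43, 2024. arXiv:2212.01620.

\bibitem{Fre} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.}, 16(6):1004--1022, 1987.

\bibitem{GRR} R.~Gajjala, R.~Raman, and S.~Ray. Guillotine cuts for rectangle packings and independent sets. arXiv:2612.06102, 2026.

\bibitem{Gal} W.~G\'alvez, A.~Khan, M.~Mari, T.~M\"omke, M.~R. Pittu, and A.~Wiese. A $(2+\eps)$-approximation algorithm for maximum independent set of rectangles. Preprint, 2021.

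\bibitem{GKW} F.~Grandoni, S.~Kratsch, and A.~Wiese. Parameterized approximation schemes for independent set of rectangles and geometric knapsack. In \emph{ESA}, 2019. arXiv:1906.10982.

\bibitem{LT79} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem{LT80} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.}, 9(3):615--627, 1980.

\bibitem{Marx} D.~Marx. Efficient approximation schemes for geometric problems? In \emph{ESA}, pages 448--459, 2005.

\bibitem{Mit} J.~S.~B. Mitchell. Approximating maximum independent set for rectangles in the plane. In \emph{FOCS}, 2021. arXiv:2101.00326.

\end{thebibliography}

\appendix
\section{Proofs of Theorems~\ref{thm:kernel} and~\ref{thm:fast}}\label{app}

We keep the value $c=O(1/\eps^2)$ from Section~\ref{sec:alg}.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
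If Section~\ref{sec:boxes} finds $k$ disjoint rectangles, we select them. Otherwise $k\ge2$. We enumerate all solutions of size at most $c$ and keep one for each packing that they realize. This takes time $n^{O(c)}$ and selects at most $c\,k^{4c}=k^{O(1/\eps^2)}$ rectangles. The proof of Theorem~\ref{thm:pas} allows any realization of each group, so it may use the ones we kept. Hence, if $\OPT\ge k$, the selected rectangles include a solution of size at least $k/(1+\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We replace the exhaustive search for each group by the usual divide and conquer on separators~\cite{LT80}. Let $\cP$ be a packing of $m\le n$ boxes and let $A$ be a set of input rectangles. We claim that in time $n^{O(\sqrt m)}$ one can find a realization of $\cP$ inside $A$ or determine that there is none. Since the groups have at most $c=O(1/\eps^2)$ boxes, this proves the theorem.

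For $m<6$ use exhaustive search. Otherwise apply Lemma~\ref{lem:groups} to $\cP$ with parameter $\lfloor\sqrt{m/6}\rfloor$. It returns a set $\mathcal D$ of $O(\sqrt m)$ discarded boxes and at most $m$ groups, each of size at most $m/2$. Try each of the $n^{O(\sqrt m)}$ realizations $S\subseteq A$ of $\mathcal D$. Let $A_S$ consist of the rectangles of $A$ that are disjoint from all rectangles of $S$, and search recursively for a realization of each group inside $A_S$.

If all these searches succeed, then by Lemma~\ref{lem:boxes}(c) their results together with $S$ realize $\cP$. Conversely, if $\cP$ has a realization inside $A$, then all searches succeed when $S$ is its restriction to $\mathcal D$. The time $\tau(m)$ for packings of at most $m$ boxes satisfies $\tau(m)\le n^{O(\sqrt m)}\,\tau(\lfloor m/2\rfloor)$. The exponents decrease geometrically, so $\tau(m)=n^{O(\sqrt m)}$.
\end{proof}

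\end{document}
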